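\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wasserstein projections of samples in the convex order]{Wasserstein projections of samples in the convex order: optimal rate and inconsistency for martingale transport}
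\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wasserstein projections in the convex order were designed to put two empirical measures in convex order, so that martingale optimal transport can be approximated by a linear program. We determine how far the samples have to be moved, and we show that the method can fail. For $d\ge5$ and under a moment assumption, the quadratic projection distance is estimated from $n$ samples at the rate $n^{-2/d}$, the square of the rate known so far. No estimator or test improves on this by more than a factor $(\log n)^{2/d}$. For two distinct nondegenerate Gaussian laws in convex order such that the difference of the covariance matrices has a kernel of dimension $k\ge5$, the projection distance between the samples is of exact order $n^{-2/k}$, and the discrete optimal values for the cost $|x-y|$ almost surely stay at a positive distance from the true one. This answers negatively, in every dimension $d\ge6$, the convergence question raised by Alfonsi, Corbetta and Jourdain. For $d\ge5$, convergence is restored for all marginals with a moment of order larger than $2$ by relaxing the martingale constraint with a vanishing tolerance much larger than $n^{-2/d}$, and this exponent is optimal.
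\end{abstract}

For $\rho\ge1$, let $\cP_\rho(\R^d)$ be the space of probability measures with a finite moment of order $\rho$, equipped with the Wasserstein distance $\cW_\rho$. We write $\mu\le_{cx}\nu$ when $\int f\,d\mu\le\int f\,d\nu$ for every convex $f$. The \emph{defect} of an element $\pi(dx,dy)=\mu(dx)\pi_x(dy)$ of the set $\Pi(\mu,\nu)$ of couplings is
\[
\Delta_\rho(\pi)=\Big(\int|x-m(\pi_x)|^\rho\mu(dx)\Big)^{1/\rho},
\]
where $m(\eta)$ is the barycenter of $\eta$. The couplings with zero defect form the set $\Pi_M(\mu,\nu)$ of martingale couplings. By Strassen's theorem, it is nonempty exactly when $\mu\le_{cx}\nu$. The martingale optimal transport problem with cost $c$ is
\begin{equation}\label{mot}
\cM_c(\mu,\nu)=\min_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi .
\end{equation}

To compute \eqref{mot}, one would like to replace $\mu$ and $\nu$ by the empirical measures $\mu_n$ and $\nu_n$ of two independent samples. These are in general not ordered. To repair this, Alfonsi, Corbetta and Jourdain \cite{ACJ} introduced the $\cW_\rho$-projection $\cI_\rho(\mu,\nu)$ of $\mu$ on $\{\eta:\eta\le_{cx}\nu\}$ and the $\cW_\rho$-projection $\cJ_\rho(\nu,\mu)$ of $\nu$ on $\{\eta:\mu\le_{cx}\eta\}$. When a projection is not unique, the notation stands for any minimizer. They showed that both projection distances equal the barycentric weak transport cost of \cite{GRST}:
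\begin{equation}\label{defV}
\cV_\rho(\mu,\nu):=\min_{\pi\in\Pi(\mu,\nu)}\Delta_\rho(\pi)=\cW_\rho(\mu,\cI_\rho(\mu,\nu))=\cW_\rho(\nu,\cJ_\rho(\nu,\mu)).
\end{equation}
Moreover, $\cI_2(\mu,\nu)$ is the image of $\mu$ by $x\mapsto m(\pi_x)$ for any $\pi$ attaining $\cV_2(\mu,\nu)$. Their method approximates \eqref{mot} by the linear program $\cM_c(\cI_\rho(\mu_n,\nu_n),\nu_n)$. It raises two questions. How accurately do the samples determine the projections and the distance $\cV_\rho$? Does the value of the linear program converge to $\cM_c(\mu,\nu)$?

The first question has been approached through regularity with respect to $\cW_\rho$. The distance $\cV_\rho$ is Lipschitz in its two arguments, which gives the rate $n^{-1/d}$ in large dimension for $\cV_2(\mu_n,\nu_n)$. This is the basis of the test of the convex order of Kim, Kim, Ruan and Warren \cite{KKRW}, and Ruan \cite{Ruan} has since obtained central limit theorems. Alfonsi and Jourdain \cite{AJ} proved that $\cI_2(\mu,\nu)$ is non-expansive in $\mu$ and locally $\frac12$-H\"older in $\nu$ (see also \cite{KKN}), and computed both projections for Gaussian laws. Their estimates give the rate $n^{-1/(2d)}$ for $\cI_2(\mu_n,\nu_n)$.

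The second question, asked in \cite{ACJ}, has a positive answer when $d=1$, because $\cM_c$ is then continuous \cite{BP,Wie}. For $d\ge2$, Br\"uckerhoff and Juillet \cite{BrJu} showed that continuity fails; see \cite{BHP} for further instability results. Mattesini and Wiesel \cite{MW} recover continuity under a quantitative irreducibility assumption and a nondegeneracy condition. The counterexamples rely on specially constructed approximations of the marginals. They do not tell what happens with independent samples, and to our knowledge this has remained open.

In the first section, we prove that the known exponents can be doubled. For instance, if $d\ge5$ and $\mu,\nu$ have a moment of order $s>2d/(d-4)$, then
\[
\E|\cV_2(\mu_n,\nu_n)-\cV_2(\mu,\nu)|\le Cn^{-2/d},\qquad
\E\,\cW_2(\cI_2(\mu_n,\nu_n),\cI_2(\mu,\nu))\le Cn^{-1/d}.
\]
Thus, when $\mu\le_{cx}\nu$, the order is restored by moving the sample points much less than their typical spacing. Theorem \ref{thmrate} gives the optimal exponent for all $d$, $\rho$ and $s$. The exponent $2/d$ comes from Bronshtein's entropy bound for convex functions, as in the results of \cite{CRLVP,MNW} on the empirical \emph{squared} distance $\cW_2^2$. For $\rho=1$ and bounded supports, that argument applies directly. For $\rho>1$, the point is to obtain this rate for $\cV_\rho$ itself and not for its $\rho$-th power. In the second section, we show that no test distinguishes $\mu\le_{cx}\nu$ from $\cV_1(\mu,\nu)\ge c(n\log n)^{-2/d}$.

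The third section contains our main result, Theorem \ref{thmgauss}, which answers the second question negatively for every $d\ge6$. The simplest example is
\[
\mu=\cN_d(0,\diag(\tfrac12,1,\dots,1)),\qquad\nu=\cN_d(0,I_d),\qquad c(x,y)=|x-y|.
\]
There is a deterministic $\delta>0$ such that, almost surely,
\[
\liminf_{n\to\infty}\cM_c(\cI_2(\mu_n,\nu_n),\nu_n)\ge\cM_c(\mu,\nu)+\delta,
\]
and the same holds with $\cJ_2$. The cause is that the projection moves the samples too little. In this example $\cV_2(\mu_n,\nu_n)$ is of order $n^{-2/(d-1)}$. A coupling with so small a defect must send most points to one of their few nearest neighbours in the last $d-1$ coordinates, and the first coordinates of these neighbours are random. The couplings available to the linear program therefore cannot concentrate on a Lebesgue-null set in the first coordinates, as the optimizers of \eqref{mot} partly do.

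In the fourth section, we allow couplings of $\mu_n$ and $\nu_n$ with defect at most $\eps_n$, as proposed by Guo and Ob\l\'oj \cite{GO}. Their convergence theorem takes $\eps_n\ge\cW_1(\mu_n,\mu)+\cW_1(\nu_n,\nu)$, which is typically of order $n^{-1/d}$. For $d\ge5$, we prove that $\eps_n\gg n^{-2/d}$ suffices, and we give a necessary and sufficient condition for the Gaussian pairs of the third section. We leave open the convergence of the projection method for $2\le d\le5$, as well as the logarithmic factors in the first two sections.

\medskip
{\bf Notation:}
\begin{itemize}
\item $(X_i)_{i\ge1}$ and $(Y_i)_{i\ge1}$ are independent i.i.d.\ sequences with laws $\mu$ and $\nu$, and $\mu_n=\frac1n\sum_{i\le n}\delta_{X_i}$, $\nu_n=\frac1n\sum_{i\le n}\delta_{Y_i}$. The $\epsilon_i$ are independent uniform signs.
\item $\rho'\in(1,\infty]$ is the conjugate exponent of $\rho$, and $M_s(\mu)$ is the norm of $x\mapsto|x|$ in $L^s(\mu)$.
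\item For an integer $k\ge1$, $\gamma_k=\cN_k(0,I_k)$. For $x>0$, we set $r_k(x)=x^{-1/2}$ if $k\le3$, $r_4(x)=x^{-1/2}\log(2+x)$, and $r_k(x)=x^{-2/k}$ if $k\ge5$.
\item $\cC_k$ is the set of convex $1$-Lipschitz functions from the closed unit ball of $\R^k$ to $[-1,1]$.
\item A \emph{cost} is a continuous function on $\R^d\times\R^d$ with at most linear growth. Then $\pi\mapsto\int c\,d\pi$ is continuous for $\cW_1$.
\item The value of the constant $C$ may change from line to line, and never depends on $n$.
\end{itemize}

\section{Convergence rate of the projection distance and of $\cI_2(\mu_n,\nu_n)$}

\begin{theorem}\label{thmrate}
Let $1\le\rho<s\le\infty$, $\kappa=\frac1\rho-\frac1s$ and $\alpha=\frac12\wedge\frac2d$. Set
\[
\tau_n=\begin{cases}r_d(n)&\text{if }\kappa>\alpha,\\ r_d(n)\log(2+n)&\text{if }\kappa=\alpha,\\ n^{-\kappa}&\text{if }\kappa<\alpha.\end{cases}
\]
There is $C=C(d,\rho,s)$ such that, for all $n\ge1$ and all $\mu,\nu$ with $M_s(\mu)+M_s(\nu)<\infty$,
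\begin{align}
\E\big[\cV_\rho^\rho(\mu_n,\mu)+\cV_\rho^\rho(\mu,\mu_n)\big]^{1/\rho}&\le CM_s(\mu)\tau_n,\label{rate1}\\
\E\big[|\cV_\rho(\mu_n,\nu_n)-\cV_\rho(\mu,\nu)|^\rho\big]^{1/\rho}&\le C(M_s(\mu)+M_s(\nu))\tau_n.\label{rate2}
\end{align}
\end{theorem}

\begin{remark}
The exponent $\frac12\wedge\frac2d\wedge\kappa$ is optimal. For $\frac12$, use $\cV_\rho(\mu,\mu_n)\ge|m(\mu)-m(\mu_n)|$. For $\frac2d$, see Theorem \ref{thmtest} and Theorem \ref{thmgauss}(i). For $\kappa$, take $n\ge2$ and $\mu=(1-\frac1n)\delta_0+\frac1n\delta_a$ with $|a|=n^{1/s}$. Then $M_s(\mu)=1$ and, with probability at least $\frac14$, $\mu_n=\delta_0$ and $\cV_\rho(\mu,\mu_n)=n^{-\kappa}$. For $\rho\ge2$ and $s=\infty$, the exponent is exactly twice the exponent $\frac1{2\rho}\wedge\frac1d$ of $\cW_\rho(\mu_n,\mu)$ in \cite{FG}.
\end{remark}

\subsection{Some properties of $\cV_\rho$}

If $(X,Y,Z)$ is a Markov chain, then $X-\E[Z|X]=X-\E[Y|X]+\E[Y-\E[Z|Y]\,|X]$. By Jensen's inequality, defects are therefore subadditive under composition of couplings. In particular,
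\begin{equation}\label{triangle}
\cV_\rho(\mu,\eta)\le\cV_\rho(\mu,\nu)+\cV_\rho(\nu,\eta),\qquad \cV_\rho\le\cW_\rho .
\end{equation}
We also have $\Delta_1(\pi)=\sup_{|\phi|\le1}\int\phi(x)\cdot(x-y)\,\pi(dx,dy)$. Testing with continuous $\phi$ gives the following standard fact.

\begin{lemma}\label{lemcomp}
Suppose that the marginals of $\pi_n$ converge to $\mu$ and $\nu$ for $\cW_1$ and that $\Delta_1(\pi_n)\to0$. Then $(\pi_n)$ is relatively compact for $\cW_1$ and its limit points belong to $\Pi_M(\mu,\nu)$.
\end{lemma}

We use the duality formula of \cite[Theorem 2.11]{GRST}: for $\mu,\nu\in\cP_\rho(\R^d)$,
\begin{equation}\label{dual}
\cV_\rho^\rho(\mu,\nu)=\sup_f\Big\{\int Qf\,d\mu-\int f\,d\nu\Big\},\qquad Qf(x)=\inf_y\{f(y)+|x-y|^\rho\},
\end{equation}
where $f$ ranges over the convex Lipschitz functions that are bounded from below. For $\rho=1$, it shows that $\cV_1(\mu,\nu)$ is the supremum of $\int h\,d(\mu-\nu)$ over convex $1$-Lipschitz functions $h$.

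The next lemma extends this linear formula to $\rho>1$, as an inequality. It plays the role of Peyre's comparison between $\cW_2$ and the $\dot H^{-1}$ norm \cite{Pey}. Given $z_1,\dots,z_{2n}\in\R^d$, let $\cH_\rho(z)$ be the set of convex functions $h:\R^d\to\R$ that admit subgradients $\xi_i\in\partial h(z_i)$ with
\[
\frac1{2n}\sum_{i=1}^{2n}|\xi_i|^{\rho'}\le1\qquad(\max_i|\xi_i|\le1\text{ if }\rho=1).
\]

\begin{lemma}\label{lemlin}
There is a constant $C_\rho$ such that, for $\eta=\frac1n\sum_{i\le n}\delta_{z_i}$ and $\eta'=\frac1n\sum_{i\le n}\delta_{z_{n+i}}$,
\[
\cV_\rho(\eta,\eta')\le C_\rho\sup_{h\in\cH_\rho(z)}\int h\,d(\eta-\eta').
\]
\end{lemma}

\begin{proof}
We may assume $\rho>1$. Let $S\ge0$ denote the supremum, and let $f$ be convex and Lipschitz. The function $h(x)=\min_y\{f(y)+2|x-y|^\rho\}$ is convex. Let $y_x$ be the minimizer and $u=|x-y_x|$. The vector $\xi(x)=2\rho u^{\rho-2}(x-y_x)$, understood as $0$ if $u=0$, belongs to $\partial h(x)\cap\partial f(y_x)$. It satisfies $|\xi(x)|^{\rho'}=(2\rho)^{\rho'}u^\rho$. Moreover,
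\[
Qf(x)\le f(y_x)+u^\rho=h(x)-u^\rho,\qquad f(x)\ge f(y_x)+\xi(x)\cdot(x-y_x)=h(x)+2(\rho-1)u^\rho .
\]
Put $a^{\rho'}=\frac1{2n}\sum_i|\xi(z_i)|^{\rho'}$. If $a>0$ then $h/a\in\cH_\rho(z)$, and if $a=0$ then $h$ is constant on the $z_i$. Hence, for some $c_\rho>0$,
\[
\int Qf\,d\eta-\int f\,d\eta'\le\int h\,d(\eta-\eta')-c_\rho a^{\rho'}\le aS-c_\rho a^{\rho'}\le CS^\rho .
\]
We conclude with \eqref{dual}.
\end{proof}

Finally, we need Bronshtein's theorem (\cite{Bro}, \cite[Corollary 2.7.10]{VW}): there is $K=K(k)$ such that, for all $\eps\in(0,1]$,
\begin{equation}\label{bron}
\cC_k\text{ is covered by at most }\exp(K\eps^{-k/2})\text{ balls of radius }\eps\text{ for the uniform norm}.
\end{equation}

\subsection{Proof of Theorem \ref{thmrate}}

The estimate \eqref{rate2} follows from \eqref{rate1} and \eqref{triangle}. Let $z_1,\dots,z_{2n}$ be i.i.d.\ with law $\mu$, and define $\eta,\eta'$ as in Lemma \ref{lemlin}. By \eqref{dual} and Jensen's inequality, both $\E\cV_\rho^\rho(\mu_n,\mu)$ and $\E\cV_\rho^\rho(\mu,\mu_n)$ are at most $\E\cV_\rho^\rho(\eta,\eta')$.

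Exchange $z_i$ and $z_{n+i}$ whenever $\epsilon_i=-1$. This changes neither the law of $(\eta,\eta')$ nor the set $\cH_\rho(z)$. Let $M=M_s(\frac12(\eta+\eta'))$, so that $\E M^\rho\le M_s^\rho(\mu)$. By Lemma \ref{lemlin} and Kahane's inequality \cite[Theorem 4.7]{LT}, which compares the $L^\rho$ and $L^1$ norms of a Rademacher sum, it is enough to prove that, for \emph{deterministic} points $z_i$,
\begin{equation}\label{rad}
\E\sup_{h\in\cH_\rho(z)}\Big|\frac1n\sum_{i=1}^n\epsilon_i\big(h(z_i)-h(z_{n+i})\big)\Big|\le CM\tau_n .
\end{equation}
By scaling, we assume $M=1$.

For $l\ge0$, set $L_l=2^{(l+2)/\rho'}$ and $R_l=2^{(l+2)/s}$. Let $h\in\cH_\rho(z)$, with subgradients $\xi_i$, and
\[
B_l=\{i\le2n:|\xi_i|>L_l\text{ or }|z_i|>R_l\},\qquad B_{-1}=\{1,\dots,2n\}.
\]
These sets decrease and, by Markov's inequality, $\#B_l\le n2^{-l}$. In particular there is $i_0\notin B_0$. Adding a constant to $h$, we assume $h(z_{i_0})=0$. Define
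\[
h_l(x)=\max_{i:|\xi_i|\le L_l}\{h(z_i)+\xi_i\cdot(x-z_i)\},\qquad u_l(x)=h_l(x)1_{\{|x|\le R_l\}},\qquad u_{-1}=0 .
\]
The function $h_l$ is convex, $L_l$-Lipschitz and vanishes at $z_{i_0}$. Thus $h_l(R_l\,\cdot)/(2L_lR_l)\in\cC_d$. Moreover, $u_l(z_i)=h(z_i)$ for $i\notin B_l$. Let $\ell$ be the smallest integer with $2^\ell>n$. Since $B_\ell=\emptyset$, we get $h=\sum_{l=0}^\ell(u_l-u_{l-1})$ at all the points $z_i$.

Let $T_l\subset\R^n$ be the set of the vectors
\[
t_i=\frac{(u_l-u_{l-1})(z_i)-(u_l-u_{l-1})(z_{n+i})}{8L_lR_l},\qquad1\le i\le n,
\]
obtained as $h$ varies. These vectors lie in $[-1,1]^n$. They have at most $\#B_{l-1}\le2n2^{-l}$ nonzero coordinates. By \eqref{bron} applied to $h_l$ and $h_{l-1}$, the set $T_l$ has, for each $j\ge1$, a $2^{-j}$-net for $\|\cdot\|_\infty$ with at most $\exp(C2^{jd/2})$ elements, which we may choose inside $T_l$. Two elements of $T_l$ differ in at most $4n2^{-l}$ coordinates. Hence the chaining bound of Lemma \ref{lemchain} applies with $x=4n2^{-l}$. Since $L_lR_l2^{-l}=C2^{-l\kappa}$, the left-hand side of \eqref{rad} is at most
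\[
\frac Cn\sum_{l=0}^\ell L_lR_l\,n2^{-l}\,r_d(4n2^{-l})\le C\sum_{l=0}^\ell2^{-l\kappa}r_d(4n2^{-l}).
\]
Up to the logarithm when $d=4$, this is a geometric sum with ratio $2^{\alpha-\kappa}$. It is bounded by a multiple of its first term if $\kappa>\alpha$, by $\ell+1$ times its first term if $\kappa=\alpha$, and by a multiple of its last term if $\kappa<\alpha$. As $n<2^\ell\le2n$, we obtain $C\tau_n$ in the three cases.\qed

\subsection{Convergence of the projection}

The H\"older estimate of \cite[Section 2]{AJ} remains true when $\cW_2(\nu,\tilde\nu)$ is replaced by the smaller quantities $\cV_2(\nu,\tilde\nu)$ and $\cV_2(\tilde\nu,\nu)$. The proof is theirs, with a different choice of couplings.

\begin{proposition}\label{prophold}
For $\mu,\nu,\tilde\nu\in\cP_2(\R^d)$,
\[
\cW_2^2(\cI_2(\mu,\nu),\cI_2(\mu,\tilde\nu))\le\cV_2(\mu,\nu)\cV_2(\tilde\nu,\nu)+\cV_2(\mu,\tilde\nu)\cV_2(\nu,\tilde\nu).
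\]
\end{proposition}

\begin{proof}
The maps $x\mapsto m(\pi_x)$, $\pi\in\Pi(\mu,\nu)$, form a convex subset $D_\nu$ of $L^2(\mu;\R^d)$. Let $T\in D_\nu$ and $\tilde T\in D_{\tilde\nu}$ be the elements nearest to the identity. They send $\mu$ to the two projections. Composing the coupling that defines $\tilde T$ with an optimizer for $\cV_2(\tilde\nu,\nu)$, we find $S\in D_\nu$ with $\|\tilde T-S\|\le\cV_2(\tilde\nu,\nu)$. Since $\langle{\rm id}-T,S-T\rangle\le0$, we get $\langle{\rm id}-T,\tilde T-T\rangle\le\cV_2(\mu,\nu)\cV_2(\tilde\nu,\nu)$. Adding the symmetric inequality bounds $\|T-\tilde T\|^2$ as claimed.
\end{proof}

\begin{corollary}
If $d\ge5$ and $\mu,\nu\in\cP_s(\R^d)$ for some $s>\frac{2d}{d-4}$, then
\[
\E\,\cW_2^2(\cI_2(\mu_n,\nu_n),\cI_2(\mu,\nu))\le Cn^{-2/d}.
\]
\end{corollary}

\begin{proof}
By the non-expansiveness proved in \cite[Section 2]{AJ} and by \cite[Theorem 1]{FG},
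\[
\E\,\cW_2^2(\cI_2(\mu_n,\nu_n),\cI_2(\mu,\nu_n))\le\E\,\cW_2^2(\mu_n,\mu)\le Cn^{-2/d}.
\]
Let $\delta_n=\cV_2(\nu_n,\nu)+\cV_2(\nu,\nu_n)$. Proposition \ref{prophold} and \eqref{triangle} give $\cW_2^2(\cI_2(\mu,\nu_n),\cI_2(\mu,\nu))\le\cV_2(\mu,\nu)\delta_n+\delta_n^2$, and $\E\delta_n^2\le Cn^{-4/d}$ by Theorem \ref{thmrate}.
\end{proof}

Since $\cI_2(\mu_n,\nu_n)$ has at most $n$ atoms, this rate cannot be improved when $\cI_2(\mu,\nu)$ has a density.

\section{Lower bound for tests of the convex order}

Let $d\ge5$ and $\rho<d/2$, and consider measures on $[0,1]^d$. By Theorem \ref{thmrate}, the test that rejects $\mu\le_{cx}\nu$ when $\cV_\rho(\mu_n,\nu_n)>\delta/2$ separates this hypothesis from $\cV_\rho(\mu,\nu)\ge\delta$ with error probabilities at most $Cn^{-2/d}/\delta$. Since $\cV_\rho\ge\cV_1$, the next result shows that no test, and hence no estimator of $\cV_\rho$, gains more than a factor $(\log n)^{2/d}$.

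\begin{theorem}\label{thmtest}
There is $c=c(d)>0$ such that every sequence of possibly randomized tests $\Psi_n=\Psi_n(X_1,Y_1,\dots,X_n,Y_n)\in\{0,1\}$ satisfies
\[
\liminf_{n\to\infty}\Big\{\sup_{\mu\le_{cx}\nu}\PP(\Psi_n=1)+\sup_{\cV_1(\mu,\nu)\ge c(n\log n)^{-2/d}}\PP(\Psi_n=0)\Big\}\ge1,
\]
where $\mu$ and $\nu$ range over the probability measures on $[0,1]^d$.
\end{theorem}

This is the analogue of the lower bound $(n\log n)^{-1/d}$ of Niles-Weed and Rigollet \cite{NWR} for estimating Wasserstein distances. The proof uses the moment matching method of Wu and Yang \cite{WY}.

\begin{proof}
Let $L=\lceil2\log n\rceil$, and let $N=q^d$ be the smallest $d$-th power of an integer with $N\ge60nL$. Set $h=1/q$, and let $x_1,\dots,x_N$ be the centers of the cubes of side $h$ that tile $[0,1]^d$. Let $\beta_i$ be the uniform law on the two points $x_i\pm\frac h8e_1$. For $u\in\R_+^N$, define
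\[
S=\sum_{i}(1+u_i),\qquad\mu_u=\frac1S\sum_i(u_i\delta_{x_i}+\beta_i),\qquad\nu_u=\frac1S\sum_i(\delta_{x_i}+u_i\beta_i).
\]
Then $\nu_u-\mu_u=\frac1S\sum_i(u_i-1)(\beta_i-\delta_{x_i})$, so that $\mu_u\le_{cx}\nu_u$ if all the $u_i$ are at least $1$. On the other hand, the function
\[
f(x)=\max_j\Big\{\tfrac12|x|^2-\tfrac12|x-x_j|^2+\tfrac h81_{\{u_j=0\}}|(x-x_j)\cdot e_1|\Big\}
\]
is convex and $(\sqrt d+1)$-Lipschitz. If $|x-x_i|\le h/8$, then $|x-x_j|\ge7h/8$ for $j\ne i$, and the maximum is attained at $j=i$. Therefore $\int f\,d(\beta_i-\delta_{x_i})=\frac{h^2}{64}1_{\{u_i=0\}}$, and
\begin{equation}\label{lowV}
\cV_1(\mu_u,\nu_u)\ge\frac{h^2\,\#\{i:u_i=0\}}{64(\sqrt d+1)S}.
\end{equation}

Draw the $u_i$ independently according to one of the laws $P_0,P_1$ of Lemma \ref{lemprior}. Under $P_0$, we have $\mu_u\le_{cx}\nu_u$. Under $P_1$, Chebyshev's inequality shows that $\#\{i:u_i=0\}\ge N/(2C_0)$ and $S\le(2+C_0)N$ with probability tending to $1$. Then \eqref{lowV} gives $\cV_1(\mu_u,\nu_u)\ge c(n\log n)^{-2/d}$.

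Let $\lambda=2n/N$. Given $u$, observe two independent Poisson point processes with intensities $\lambda S\mu_u$ and $\lambda S\nu_u$. As $\lambda S\ge2n$, each has at least $n$ points with probability at least $1-2/n$, and these points, taken in random order, provide i.i.d.\ samples of $\mu_u$ and $\nu_u$. So it suffices to prove that the laws of the two processes under $P_0$ and $P_1$ are asymptotically equal in total variation.

The cubes are independent. In the $i$-th cube, the sum of the three counts whose law depends on $u_i$ is a sufficient statistic, and it is a Poisson variable with parameter $v=2\lambda u_i\le2\lambda L^2$. Expand $e^{-v}$ in the Poisson weights. Since $P_0$ and $P_1$ have the same moments up to order $L$, the total variation distance is at most
\[
N\sum_{j>L}\frac{(4\lambda L^2)^j}{j!}\le N\sum_{j>L}(4e\lambda L)^j\le Ne^{-L},
\]
where we used $4e\lambda L\le8e/60<1/e$. This tends to $0$.
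\end{proof}

\section{Projections of Gaussian samples}

In this section, $\mu=\cN_d(a,\Sigma_\mu)$ and $\nu=\cN_d(a,\Sigma_\nu)$, where $\Sigma_\mu$ is positive definite and $\Sigma_\mu\le\Sigma_\nu$. Thus $\mu\le_{cx}\nu$. We set
\[
k=\dim\ker(\Sigma_\nu-\Sigma_\mu).
\]
By simultaneous diagonalization, there are affine coordinates $(t,z)\in\R^{d-k}\times\R^k$ in which
\begin{equation}\label{reduced}
\mu=\mu'\otimes\gamma_k,\qquad\nu=\nu'\otimes\gamma_k,\qquad\mu'=\cN_{d-k}(0,\Sigma'),\quad\nu'=\gamma_{d-k},\quad0<\Sigma'<I_{d-k}.
\end{equation}
We write $x=(t,z)$, $y=(t',z')$, and denote by $\bar\pi$ the law of $(t,t')$ under a coupling $\pi(dx,dy)$.

\begin{theorem}\label{thmgauss}
Assume that $k\ge5$ and $1\le\rho<k/2$.
\begin{enumerate}[\rm(i)]
\item There are constants $A_0,A_1\in(0,\infty)$ such that, almost surely, for $n$ large enough,
\[
A_0n^{-2/k}\le\cV_\rho(\mu_n,\nu_n)\le A_1n^{-2/k}.
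\]
\end{enumerate}
Assume moreover that $\mu\ne\nu$, that is $k<d$. Let $(\hat\mu_n,\hat\nu_n)$ be either $(\cI_\rho(\mu_n,\nu_n),\nu_n)$ or $(\mu_n,\cJ_\rho(\nu_n,\mu_n))$.
\begin{enumerate}[\rm(i)]\setcounter{enumi}{1}
\item Almost surely, for every limit point $\pi$ of every sequence $\hat\pi_n\in\Pi_M(\hat\mu_n,\hat\nu_n)$, the law $\bar\pi$ is absolutely continuous on $\R^{2(d-k)}$.
\item Let $c$ be a cost such that no optimizer $\pi$ of \eqref{mot} has an absolutely continuous $\bar\pi$. This is the case for $c(x,y)=|x-y|$. Then there is a deterministic $\delta>0$ such that, almost surely,
\[
\liminf_{n\to\infty}\cM_c(\hat\mu_n,\hat\nu_n)\ge\cM_c(\mu,\nu)+\delta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item The proof of (ii) and (iii) only uses that $\hat\mu_n\le_{cx}\hat\nu_n$ and that, for some constant $A$, almost surely $\cW_1(\hat\mu_n,\mu_n)+\cW_1(\hat\nu_n,\nu_n)\le An^{-2/k}$ for large $n$. Every correction of the samples that is optimal up to a constant factor therefore fails in the same way.
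\item When $k=d-1$, (iii) also applies to $c(x,y)=-|x-y|$. Indeed, $z=z'$ under every martingale coupling, so that \eqref{mot} reduces to the one-dimensional problem for $(\mu',\nu')$. The optimizer of the latter is carried by two graphs \cite[Section 7]{BJ}. The method then misses both the lower and the upper bound on $\E|X-Y|$.
\item The rate in (i) depends only on the number of directions in which the convex order is saturated. This recalls the adaptation of empirical transport costs to the simpler marginal \cite{HSM}, although here both marginals are nondegenerate.
\end{itemize}
\end{remark}

An affine change of coordinates preserves martingale couplings and changes $\Delta_\rho$, $\cV_\rho$ and $\cW_\rho$ by bounded factors. In the next two subsections, we thus work in the coordinates \eqref{reduced}, and we assume $k\ge5$.

\subsection{Upper bound on the projection distance}

For $\beta\ge0$, let $\cF_\beta$ be the set of convex functions $f:\R^d\to\R$ such that $f(0)=0$ and $|\xi|\le e^{\beta|x|^2/2}$ for all $x$ and $\xi\in\partial f(x)$. The next proposition says that any slack in the variable $t$ reduces the effective dimension from $d$ to $k$. The idea is to bound a convex function from above and from below by signed mixtures of its slices $f(u,\cdot)$.

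\begin{proposition}\label{propslice}
Let $k<d$, $0\le\beta<1-\frac2k$, $\Sigma'<\Sigma''\le I_{d-k}$ and $w\in(0,1)$. Set $\mu^+=\cN_{d-k}(0,\Sigma'')\otimes\gamma_k$ and $\nu^-=\cN_{d-k}(0,w^2I_{d-k})\otimes\gamma_k$. Then
\[
\E\sup_{f\in\cF_\beta}\int f\,d(\mu_n-\mu^+)+\E\sup_{f\in\cF_\beta}\int f\,d(\nu^--\nu_n)\le Cn^{-2/k}.
\]
\end{proposition}

\begin{proof}
Let $\theta=(w^{-2}-1)/2>0$, $\Gamma\sim\cN_{d-k}(0,\Sigma''-\Sigma')$ and $W\sim\cN_{d-k}(0,w^2I_{d-k})$. For $f\in\cF_\beta$, define
\[
K_1f(t,z)=\E f(t+\Gamma,z),\quad K_2f(t,z)=\E f\Big(\frac{t+\theta W}{1+\theta},z\Big),\quad K_3f(t,z)=\E f(W,z).
\]
By convexity of $f$,
\[
(1+\theta)K_2f-\theta K_3f\le f\le K_1f .
\]
The choice of $\theta$ ensures that $(1+\theta^2w^2)/(1+\theta)^2=w^2$. Hence $\int K_2f\,d\nu=\int K_3f\,d\nu=\int f\,d\nu^-$, while $\int K_1f\,d\mu=\int f\,d\mu^+$. We deduce that
\begin{align*}
\int f\,d(\mu_n-\mu^+)&\le\int K_1f\,d(\mu_n-\mu),\\
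\int f\,d(\nu^--\nu_n)&\le(1+\theta)\int K_2f\,d(\nu-\nu_n)-\theta\int K_3f\,d(\nu-\nu_n).
\end{align*}

Let $K$ be one of the three operators, and let $(T_i,Z_i)$ be the corresponding sample. We have $Kf(t,z)=\int p(t,u)f(u,z)\,du$ for a nonnegative function $p$ bounded by some $p_0$. The function $u\mapsto\E p(T_1,u)$ is a centered Gaussian density with covariance at most $I_{d-k}$, so it is bounded by $Ce^{-|u|^2/2}$. For $u\in\R^{d-k}$ and an integer $R\ge1$, put
\[
a_i=p_0^{-1}p(T_i,u)1_{\{R-1\le|Z_i|<R\}}\in[0,1],\qquad\Lambda=(|u|+R)e^{\beta(|u|^2+R^2)/2}.
\]
Since $T_1$ and $Z_1$ are independent, $\E a_1\le CR^ke^{-(|u|^2+(R-1)^2)/2}$. For $f\in\cF_\beta$, the function $f(u,R\,\cdot)/\Lambda$ belongs to $\cC_k$. By \eqref{bron}, conditionally on the sample, Lemma \ref{lemchain} applies to the vectors $(a_if(u,Z_i)/\Lambda)_{i\le n}$ with $x=\sum_ia_i$. Symmetrization and Jensen's inequality then give
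\[
\E\sup_{f\in\cF_\beta}\Big|\frac1n\sum_{i=1}^na_if(u,Z_i)-\E[a_1f(u,Z_1)]\Big|\le\frac{C\Lambda}n\,\E\Big(\sum_{i=1}^na_i\Big)^{1-\frac2k}\le C\Lambda(\E a_1)^{1-\frac2k}n^{-\frac2k}.
\]
As $\beta<1-\frac2k$, the quantity $\Lambda(\E a_1)^{1-2/k}$ is summable in $R$ and integrable in $u$. This bounds the three empirical processes by $Cn^{-2/k}$.
\end{proof}

The second ingredient is that the test functions of Lemma \ref{lemlin} can be taken in a multiple of $\cF_\beta$.

\begin{lemma}\label{lemenv}
Let $\rho>1$ and $\frac1{\rho'}<\beta<1$. There is a constant $C$ such that, with probability tending to $1$,
\[
\cV_\rho(\mu_n,\nu_n)\le C\sup_{f\in\cF_\beta}\int f\,d(\mu_n-\nu_n).
\]
\end{lemma}

\begin{proof}
Choose $\sigma\in(0,1)$ with $1/(\sigma\rho')<\beta$, and set $R_n=\sqrt{2\sigma\log n}-3$. Tile $\R^d$ by cubes of diameter $1$. At most $C(\log n)^{d/2}$ of these cubes $Q$ lie in the closed ball of radius $R_n+3$, and each of them has $\nu(Q)\ge n^{-\sigma}/C$. By Chebyshev's inequality, with probability tending to $1$ they all satisfy $\nu_n(Q)\ge\nu(Q)/2$. We work on this event.

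Let $h\in\cH_\rho(X_1,\dots,X_n,Y_1,\dots,Y_n)$, and denote by $\zeta_j$ its chosen subgradient at $Y_j$. Replace $h$ by the maximum of its $2n$ chosen supporting affine functions. This preserves its values and the chosen subgradients at the sample points, and makes $h$ Lipschitz with constant $(2n)^{1/\rho'}$. Let $\xi\in\partial h(x)$ be nonzero.

If $|x|>R_n$, then $|\xi|\le(2n)^{1/\rho'}\le2e^{(|x|+3)^2/(2\sigma\rho')}$. If $|x|\le R_n$, let $Q$ be the cube that contains $x+2\xi/|\xi|$. It lies in the closed ball of radius $|x|+3$. For $Y_j\in Q$, monotonicity of $\partial h$ gives
\[
3|\zeta_j|\ge\zeta_j\cdot(Y_j-x)\ge\xi\cdot(Y_j-x)\ge|\xi| .
\]
Hence $(|\xi|/3)^{\rho'}\nu_n(Q)\le2$, and so $|\xi|\le Ce^{(|x|+3)^2/(2\rho')}$. In both cases $|\xi|\le Ce^{\beta|x|^2/2}$, which means that $(h-h(0))/C\in\cF_\beta$. We conclude with Lemma \ref{lemlin}.
\end{proof}

\subsection{Couplings with a small defect}

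The next estimate holds simultaneously for all couplings of the two samples.

\begin{proposition}\label{propcount}
Let $S\subset\R^{d-k}\times\R^{d-k}$ be a Borel set, let $R,b>0$, and put $c_R=\frac12(1+(R+1)^2)^{-3/2}$. Almost surely, there is a sequence $o_n\to0$ such that, for all $n$ and all $\pi\in\Pi(\mu_n,\nu_n)$,
\[
\bar\pi(S)\le\gamma_k(|z|>R)+\frac{n^{2/k}\Delta_1(\pi)}{c_Rb^2}+b^k(\mu'\otimes\nu')(S)+o_n .
\]
\end{proposition}

\begin{proof}
Let $\psi(z)=\sqrt{1+|z|^2}$ and $D(z,z')=\psi(z')-\psi(z)-\nabla\psi(z)\cdot(z'-z)\ge0$. Since $|\nabla\psi|\le1$,
\[
\int D\,d\pi\le\Delta_1(\pi)+\Big|\int\psi(z)\,d(\nu_n-\mu_n)\Big| .
\]
The variable $z$ has the same law under $\mu$ and $\nu$, and $2/k<1/2$. By the law of the iterated logarithm, the last term is almost surely $o(n^{-2/k})$. From $\nabla^2\psi(z)\ge(1+|z|^2)^{-3/2}I_k$ and the monotonicity of $D(z,\cdot)$ along rays issued from $z$, we get $D(z,z')\ge c_R(|z-z'|^2\wedge1)$ for $|z|\le R$. Markov's inequality and the law of large numbers now yield
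\begin{equation}\label{far}
\pi\big(|z-z'|>bn^{-1/k}\big)\le\gamma_k(|z|>R)+\frac{n^{2/k}\Delta_1(\pi)}{c_Rb^2}+o(1),
\end{equation}
almost surely and uniformly in $\pi$.

Let $E_n=\{(x,y):(t,t')\in S,\ |z-z'|\le bn^{-1/k}\}$ and
\[
G_n=\max_{\pi\in\Pi(\mu_n,\nu_n)}\pi(E_n)=\frac1n\max_P\sum_{i,j\le n}P_{ij}1_{E_n}(X_i,Y_j),
\]
where $P$ ranges over the bistochastic matrices. A ball of radius $r$ has $\gamma_k$-measure at most $r^k$. Bounding $P_{ij}$ by $1$ and using the product structure \eqref{reduced}, we obtain
\[
\E G_n\le n\,\PP((X_1,Y_1)\in E_n)\le b^k(\mu'\otimes\nu')(S).
\]
Changing one sample point changes $G_n$ by at most $1/n$. By the bounded differences inequality and the Borel--Cantelli lemma, $G_n-\E G_n\to0$ almost surely. Adding the bound on $G_n$ to \eqref{far} gives the result.
\end{proof}

\begin{corollary}\label{corK}
Let $k<d$ and $A>0$. There is a deterministic $\cW_1$-compact set $\cK_A\subset\Pi_M(\mu,\nu)$ with the following properties. For every $\pi\in\cK_A$, the law $\bar\pi$ is absolutely continuous. Almost surely, if $\pi_n\in\Pi(\mu_n,\nu_n)$ and $\Delta_1(\pi_n)\le An^{-2/k}$ along a subsequence, then all the limit points of this subsequence belong to $\cK_A$.
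\end{corollary}

\begin{proof}
For $v\ge0$, let $\omega(v)$ be the infimum of $\gamma_k(|z|>R)+A/(c_Rb^2)+b^kv$ over positive integers $R$ and $b$. The function $\omega$ is nondecreasing. Choosing first $R$ and then $b$, we see that $\omega(v)\to0$ as $v\to0$. Define
\[
\cK_A=\big\{\pi\in\Pi_M(\mu,\nu):\bar\pi(S)\le\omega\big((\mu'\otimes\nu')(S)\big)\text{ for every open set }S\big\}.
\]
By the portmanteau theorem, this is a closed subset of the compact set $\Pi_M(\mu,\nu)$. By outer regularity, its elements satisfy $\bar\pi\ll\mu'\otimes\nu'$.

Almost surely, $\mu_n\to\mu$ and $\nu_n\to\nu$ for $\cW_1$, and Proposition \ref{propcount} holds for all integers $R,b$ and all finite unions $S$ of open boxes with rational vertices. On this event, a limit point $\pi$ belongs to $\Pi_M(\mu,\nu)$ by Lemma \ref{lemcomp}. By the portmanteau theorem, it satisfies the defining inequality for these sets $S$. Every open set is an increasing union of such sets, so $\pi\in\cK_A$.
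\end{proof}

\subsection{Proof of Theorem \ref{thmgauss}}

(i) We work in the coordinates \eqref{reduced}. Apply Proposition \ref{propcount} with $S$ the whole space, $b^k=\frac14$, and $R$ such that $\gamma_k(|z|>R)\le\frac14$. We get $\liminf_nn^{2/k}\cV_1(\mu_n,\nu_n)\ge c_Rb^2/2$ almost surely, which proves the lower bound.

For the upper bound, we may assume $2\le\rho<k/2$, since $\cV_\rho$ is nondecreasing in $\rho$. We claim that the median of $\cV_\rho(\mu_n,\nu_n)$ is $O(n^{-2/k})$. If $k=d$, this follows from Theorem \ref{thmrate} with $s$ large. If $k<d$, the inequality $\rho<k/2$ allows us to pick $\beta\in(\frac1{\rho'},1-\frac2k)$. Choose $w<1$ with $\Sigma'<\Sigma'':=w^2I_{d-k}$. Then $\mu^+=\nu^-$ in Proposition \ref{propslice}, so that
\[
\E\sup_{f\in\cF_\beta}\int f\,d(\mu_n-\nu_n)\le Cn^{-2/k}.
\]
The claim follows from Lemma \ref{lemenv} and Markov's inequality.

By \eqref{triangle} and since $\rho\ge2$, $\cV_\rho(\mu_n,\nu_n)$ is a $\sqrt2n^{-1/\rho}$-Lipschitz function of a standard Gaussian vector of $\R^{2nd}$. By Gaussian concentration, it exceeds its median by more than $n^{-2/k}$ with probability at most $\exp(-n^{2/\rho-4/k}/4)$. This is summable, and the Borel--Cantelli lemma concludes.

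(ii) By (i) and \eqref{defV}, almost surely $e_n:=\cW_1(\hat\mu_n,\mu_n)+\cW_1(\hat\nu_n,\nu_n)\le A_1n^{-2/k}$ for large $n$. Given $\hat\pi_n\in\Pi_M(\hat\mu_n,\hat\nu_n)$, form a Markov chain $(X,\hat X,\hat Y,Y)$ in which $(\hat X,\hat Y)\sim\hat\pi_n$, while $(X,\hat X)$ and $(\hat Y,Y)$ are $\cW_1$-optimal couplings of $(\mu_n,\hat\mu_n)$ and $(\hat\nu_n,\nu_n)$. The law $\pi_n$ of $(X,Y)$ belongs to $\Pi(\mu_n,\nu_n)$ and satisfies $\Delta_1(\pi_n)\le e_n$ and $\cW_1(\pi_n,\hat\pi_n)\le e_n$. By Lemma \ref{lemcomp} and Corollary \ref{corK}, $(\hat\pi_n)$ is relatively compact for $\cW_1$, and its limit points belong to $\cK_A$ for a deterministic $A$.

(iii) Taking $\hat\pi_n$ optimal in (ii), we get $\liminf_n\cM_c(\hat\mu_n,\hat\nu_n)\ge\min_{\pi\in\cK_A}\int c\,d\pi$ almost surely. The compact set $\cK_A$ contains no optimizer of \eqref{mot}, so this minimum is larger than $\cM_c(\mu,\nu)$.

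Finally, let $c(x,y)=|x-y|$. Since $\mu$ and $\nu$ have positive densities, Lemma \ref{lemdiag} shows that every optimizer $\pi$ charges the diagonal $\{x=y\}$. Then $\bar\pi$ charges $\{t=t'\}$, which is Lebesgue-null because $k<d$.\qed

\section{A convergent approximation of martingale optimal transport}

For $\eps>0$, consider the relaxed problem of \cite{GO}, with the convention $\min\emptyset=+\infty$:
\[
\cM_c^\eps(\mu_n,\nu_n)=\min\Big\{\int c\,d\pi:\pi\in\Pi(\mu_n,\nu_n),\ \Delta_1(\pi)\le\eps\Big\}.
\]
It is a linear program if the defect is measured with the $\ell^1$ norm of $\R^d$, a change that does not affect what follows. We say that a sequence $\eps_n\to0$ is \emph{consistent} for $(\mu,\nu)$ if $\cM_c^{\eps_n}(\mu_n,\nu_n)\to\cM_c(\mu,\nu)$ in probability for every cost $c$.

\begin{theorem}\label{thmrelax}
Let $(\eps_n)$ be a deterministic sequence of positive numbers that tends to $0$.
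\begin{enumerate}[\rm(i)]
\item If $\eps_n/r_d(n)\to\infty$, then $(\eps_n)$ is consistent for every pair $\mu\le_{cx}\nu$ such that $\nu\in\cP_s(\R^d)$ for some $s>2$.
\item For a Gaussian pair as in Section 3 with $5\le k<d$, $(\eps_n)$ is consistent if and only if $n^{2/k}\eps_n\to\infty$.
\end{enumerate}
\end{theorem}

For $d\ge5$, the condition in (i) reads $n^{2/d}\eps_n\to\infty$. It cannot be replaced by one that allows $\eps_n=o(n^{-2/d})$: for $\mu=\nu=\gamma_d$, the relaxed problem is then eventually infeasible by Theorem \ref{thmgauss}(i). By (ii), the smallest feasible tolerance, which is the one that the projections use, has the largest order of magnitude for which convergence fails.

\begin{proof}
By Lemma \ref{lemcomp}, $\liminf_n\cM_c^{\eps_n}(\mu_n,\nu_n)\ge\cM_c(\mu,\nu)$ almost surely. Let $\pi$ be an optimizer of \eqref{mot}. To prove consistency, it is enough to construct, for every $\delta>0$, couplings $\pi_n\in\Pi(\mu_n,\nu_n)$ such that
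\begin{equation}\label{goal}
\limsup_n\cW_1(\pi_n,\pi)\le2\delta\ \text{ a.s.}\qquad\text{and}\qquad\PP(\Delta_1(\pi_n)\le\eps_n)\to1 .
\end{equation}

(i) Choose a Borel map $g:\R^d\to\R^d$ with finite range and $\int|x-g(x)|\,\mu(dx)\le\delta$. For each of its values $v$ that has positive probability, let $\mu^v\le_{cx}\nu^v$ be the marginals of $\pi(\,\cdot\,|\,g(x)=v)$. Enlarging the probability space, we may assume that the $Y_j$ are the second components of i.i.d.\ pairs $(X_j',Y_j)\sim\pi$, independent of the $X_i$. Give the label $g(X_i)$ to $X_i$ and the label $g(X_j')$ to $Y_j$. Let $n_v$ be the smaller of the numbers of points with label $v$ in the two samples. The integer $n'=n-\sum_vn_v$ satisfies $\E n'\le C\sqrt n$, and $n'/n\to0$ almost surely.

Conditionally on the labels, the first $n_v$ points with label $v$ in each sample are i.i.d.\ with laws $\mu^v$ and $\nu^v$. We couple their empirical measures optimally for $\cV_1$. Since $\cV_1(\mu^v,\nu^v)=0$, Theorem \ref{thmrate} with $\rho=1$ and $\kappa>\frac12$ bounds the conditional expectation of the defect by $Cr_d(n_v)$. We match the $n'$ remaining points of each sample in the order of their indices. This defines $\pi_n$. The defect $\Delta_1$ is convex and $x\mapsto xr_d(x)$ is nondecreasing, so
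\[
\E\Delta_1(\pi_n)\le\frac Cn\sum_v\E\big[n_vr_d(n_v)1_{\{n_v\ge1\}}\big]+\frac Cn\,\E n'\le Cr_d(n).
\]
This gives the second part of \eqref{goal}.

The image of $\pi_n$ by $(x,y)\mapsto(g(x),y)$ is at $\cW_1$-distance at most $\int|x-g(x)|\,\mu_n(dx)$ from $\pi_n$, and at most $Cn'/n$ from $\frac1n\sum_{j\le n}\delta_{(g(X_j'),Y_j)}$. The latter measure converges almost surely to the image of $\pi$ by the same map, which is at distance at most $\delta$ from $\pi$. This gives the first part of \eqref{goal}.

(ii) If $\eps_n\le An^{-2/k}$ along a subsequence, then Corollary \ref{corK} and Lemma \ref{lemdiag} show, as in the proof of Theorem \ref{thmgauss}(iii), that convergence fails for $c(x,y)=|x-y|$.

Conversely, assume that $n^{2/k}\eps_n\to\infty$, and use the coordinates \eqref{reduced}. Fix $\lambda>0$ with $\Sigma'+2\lambda I_{d-k}\le I_{d-k}$. Let $\eta\in(0,1)$, and let $(X,Y)\sim\pi$, $G$ and $G'$ be independent, where $G$ and $G'$ are centered Gaussian vectors with block diagonal covariances $\eta\diag(\Sigma'+\lambda I_{d-k},I_k)$ and $\eta\diag((1-2\lambda)I_{d-k}-\Sigma',0)$. The law $\pi^\eta$ of
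\[
\big(\sqrt{1-\eta}\,X+G,\ \sqrt{1-\eta}\,Y+G+G'\big)
\]
is a martingale coupling, and $\pi^\eta\to\pi$ for $\cW_1$ as $\eta\to0$. Its marginals are the measures $\mu^+$ and $\nu^-$ of Proposition \ref{propslice} for $\Sigma''=\Sigma'+\eta\lambda I_{d-k}$ and $w^2=1-\eta\lambda$.

Let $\pi_n$ be the composition of an optimizer for $\cV_1(\mu_n,\mu^+)$, of $\pi^\eta$, and of an optimizer for $\cV_1(\nu^-,\nu_n)$. Proposition \ref{propslice} with $\beta=0$ gives
\[
\E\Delta_1(\pi_n)\le\E\cV_1(\mu_n,\mu^+)+\E\cV_1(\nu^-,\nu_n)\le Cn^{-2/k},
\]
whence the second part of \eqref{goal}. By \eqref{triangle} and Lemma \ref{lemcomp}, the limit points of the two outer couplings almost surely belong to $\Pi_M(\mu,\mu^+)$ and $\Pi_M(\nu^-,\nu)$. Under any such coupling, the mean square displacement is the difference $\eta\lambda(d-k)$ of the second moments. Hence $\limsup_n\cW_1(\pi_n,\pi^\eta)\le2\sqrt{\eta\lambda d}$, and the first part of \eqref{goal} holds for $\eta$ small.
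\end{proof}

\appendix
\section{Technical results}

The first lemma is a form of Dudley's chaining bound. We set $xr_k(x)=0$ for $x=0$.

\begin{lemma}\label{lemchain}
Let $T\subset\R^n$, $x\ge0$ and $K\ge1$. Suppose that there are finite sets $T^j\subset\R^n$, $j\ge0$, with $T^0=\{0\}$ and $\log\#T^j\le K2^{jk/2}$, such that for all $t\in T$ and $j\ge0$ some $t^j\in T^j$ satisfies
\[
\|t-t^j\|_\infty\le2^{-j}\qquad\text{and}\qquad\|t-t^j\|_1\le2^{-j}x.
\]
Then $\E\sup_{t\in T}|\sum_i\epsilon_it_i|\le Cxr_k(x)$, where $C$ depends only on $k$ and $K$.
\end{lemma}

\begin{proof}
We have $\|t-t^j\|_2\le2^{-j}\sqrt x$, so $\|t^{j+1}-t^j\|_2\le2^{1-j}\sqrt x$. The increment $t^{j+1}-t^j$ takes at most $\exp(2K2^{(j+1)k/2})$ values. Write $t=\sum_{j<J}(t^{j+1}-t^j)+(t-t^J)$. The maximal inequality for sub-Gaussian variables gives
\[
\E\sup_{t\in T}\Big|\sum_i\epsilon_it_i\Big|\le C\sqrt x\sum_{0\le j<J}2^{j(k/4-1)}+2^{-J}x .
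\]
Take for $J$ the smallest nonnegative integer such that $2^{Jk/2}\ge x$.
\end{proof}

\begin{lemma}\label{lemprior}
There is a constant $C_0$ with the following property. For every integer $L\ge2$, there are probability measures $P_0$ on $[1,L^2]$ and $P_1$ on $[0,L^2]$ that have the same moments up to order $L$, have mean at most $C_0$, and satisfy $P_1(\{0\})\ge1/C_0$.
\end{lemma}

\begin{proof}
Let $A=\{0,2,3\}\cup\{j^2:1\le j\le L\}$, $w_a=\prod_{b\in A\setminus\{a\}}(a-b)^{-1}$ and $\sigma_a=w_a/w_0$. The signed measure $\sigma=\sum_a\sigma_a\delta_a$ is a multiple of a divided difference, so it annihilates the polynomials of degree at most $L+1$. A direct computation gives, for $1\le j\le L$ and $a\in\{2,3\}$,
\[
|\sigma_{j^2}|=\frac{(L!)^2}{(L-j)!\,(L+j)!}\cdot\frac{12}{|j^2-2||j^2-3|},\qquad|\sigma_a|=\frac6a\prod_{j=1}^L\Big|1-\frac a{j^2}\Big|^{-1}.
\]
The ratio of factorials is at most $1$, and the product converges as $L\to\infty$. Hence $\sum_a(1+a)|\sigma_a|\le C_0$ uniformly in $L$. The positive and negative parts $\sigma^+$ and $\sigma^-$ have the same mass $Z$, and $1\le Z\le C_0$ because $\sigma_0=1$. Take $P_0=\sigma^-/Z$ and $P_1=\sigma^+/Z$.
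\end{proof}

The last lemma is a weak form of the known principle that the common mass stays in place for the cost $|x-y|$; see \cite{Lim}. We include a short proof.

\begin{lemma}\label{lemdiag}
Let $\mu\le_{cx}\nu$ in $\cP_1(\R^d)$ be such that $\mu\wedge\nu\ne0$. Every minimizer of $\int|x-y|\,d\pi$ over $\Pi_M(\mu,\nu)$ charges the diagonal.
\end{lemma}

\begin{proof}
Let $\pi\in\Pi_M(\mu,\nu)$ give no mass to the diagonal, and write $\pi(dx,dy)=\mu(dx)\pi_x(dy)=\nu(dy)\pi^y(dx)$. Define
\[
\Lambda(dx,dy,dz)=\tfrac12(\mu\wedge\nu)(dy)\,\pi^y(dx)\,\pi_y(dz).
\]
Let $\Lambda_{xy},\Lambda_{yz},\Lambda_{xz},\Lambda_{yy}$ be its images by the corresponding pairs of coordinates. The first two are at most $\pi/2$. Hence $\tilde\pi=\pi-\Lambda_{xy}-\Lambda_{yz}+\Lambda_{xz}+\Lambda_{yy}$ belongs to $\Pi(\mu,\nu)$. Under $\Lambda$, the vector $z-y$ is centered given $(x,y)$. So for bounded $\phi$,
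\[
\int\phi(x)\cdot(y-x)\,d(\tilde\pi-\pi)=\int(\phi(x)-\phi(y))\cdot(z-y)\,d\Lambda=0,
\]
and $\tilde\pi$ is a martingale coupling. Its cost exceeds that of $\pi$ by $\int(|x-z|-|x-y|-|y-z|)\,d\Lambda\le0$. Since $x\ne y$ $\Lambda$-a.e., equality would force $z-y\in\R_+(y-x)$, and then $z=y$ by centering. This contradicts $0\ne\Lambda_{yz}\le\pi$. Thus $\pi$ is not a minimizer.
\end{proof}

\end{document}
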